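\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\we}{\mathsf{e}}
\newcommand{\wv}{\mathsf{v}}
\newcommand{\ws}{\mathsf{s}}
\newcommand{\wt}{\mathsf{t}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\DeclareMathOperator{\disc}{disc}

\title[Thue equations over finitely generated domains]{The size of solutions of Thue and superelliptic equations over finitely generated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
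\maketitle

\section{Introduction}

Let $A$ be an integral domain of characteristic $0$, given by $r$ generators over $\Z$ and finitely many relations. We ask how large a solution $x,y\in A$ of a Thue equation $F(x,y)=\delta$ of degree $n$ can be, when the relations and the coefficients are given by polynomials of degree at most $d$ and logarithmic height at most $h$. B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} proved that the sizes of $x$ and $y$ (see Section \ref{S2}) are at most
\begin{equation}\label{old}
\exp\big(n!\,(nd)^{\exp O(r)}(h+1)\big).
\end{equation}
This is triply exponential in $r$ and doubly exponential in $n$.

We remove one exponential in each of these parameters. We also show that a solution which does not come from a Thue equation with algebraic coefficients has size at most $n^{O(1)}(2d)^{\exp O(r)}h$, and we construct such solutions of size at least $d^{\exp(cr)}h$. So the largest possible size is doubly exponential in $r$, and for the solutions just described the bound is of optimal shape in $r$, $d$ and $h$ simultaneously. One exponential in $r$ is also removed from the bounds of \cite{BEG} for hyper- and superelliptic equations and for the Schinzel--Tijdeman equation. All these results are unconditional. For the solutions that do come from number fields our bound remains exponential in $h$. We can make it linear only by assuming an $abc$ inequality.

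We recall some earlier work. Lang \cite{La} proved finiteness over finitely generated domains, and Baker \cite{Ba} gave the first general effective bounds over $\Z$. For later bounds over number fields see \cite{BG2,Gy2,BEG2}. Gy\H{o}ry \cite{Gy1} reached a class of domains with transcendental elements by specializing to number fields. Evertse and Gy\H{o}ry \cite{EG1} extended this method to all finitely generated domains, and \eqref{old} rests on their extension. The subject is treated in the monograph \cite{EG3}. We know of no general bound smaller than \eqref{old}.

Like these authors, we bound degrees by function field arguments, in the manner of Mason \cite{Ma}, and heights by specialization. We specialize at points supplied by the arithmetic B\'ezout inequality, so that doubly exponential quantities enter Baker's estimates only through their logarithms. The return to integral polynomials refines the method of Hermann \cite{He} and Aschenbrenner \cite{As}. The factor $n!$ disappears because we work with three roots at a time, as Bugeaud and Gy\H{o}ry \cite{BG2} do over $\Q$. The bound linear in $h$ uses no linear forms in logarithms. It rests on the construction of functions with given divisor from Puiseux series, which goes back to Coates \cite{Co} and Schmidt \cite{Sc}. The lower bound adapts the repeated squaring of Mayr and Meyer \cite{MM}. Their ideals are far from prime, and to obtain a domain we have to keep the first syzygies small throughout the squaring. We then encode matrices by polynomials, in the spirit of Ullery \cite{Ul} and McCullough \cite{Mc}, and apply the Rees-like algebra of McCullough and Peeva \cite{MP}.

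\section{Results}\label{S2}

\subsection{Notation}
Let $A=\Z[z_1,\dots,z_r]\cong\Z[X_1,\dots,X_r]/I$, where $r\ge1$ and $I=(f_1,\dots,f_t)$. Let $K$ be the quotient field of $A$, and put $\overline A:=\oQ[z_1,\dots,z_r]\subset\overline K$. For $f\in\Z[X_1,\dots,X_r]$ let $h(f)$ be the logarithm of the largest absolute value of a coefficient, and put $s(f):=\max(1,\deg f,h(f))$, with $s(0):=1$. We call $f$ a \emph{representative} of $f(z_1,\dots,z_r)$. The \emph{size} $s(\alpha)$ of $\alpha\in A$ is the least value of $s(f)$ over its representatives. For algebraic numbers and tuples of them, $h$ is the absolute logarithmic affine height. We put $\log^*a:=\max(1,\log a)$. All $O$-constants are absolute and effectively computable.

Throughout, $a_0,\dots,a_n,\delta$ are elements of $A$ with $\delta\ne0$. The numbers $d,h\ge1$ are such that
\begin{equation}\label{data}
\begin{gathered}
f_1,\dots,f_t\text{ and suitable representatives of }a_0,\dots,a_n,\delta\\
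\text{have degree at most }d\text{ and logarithmic height at most }h.
\end{gathered}
\end{equation}

\subsection{Thue equations}
Let $F=a_0X^n+a_1X^{n-1}Y+\dots+a_nY^n$ have at least three pairwise non-proportional linear factors over $\overline K$. Its discriminant $D_F$ may vanish. Consider
\begin{equation}\label{Thue}
F(x,y)=\delta\qquad\text{in }x,y\in A.
\end{equation}

\begin{theorem}\label{T1}
Every solution of \eqref{Thue} satisfies
\[
s(x),\,s(y)\le\exp\big(n\log n\,(2d)^{O(r)}(h+\log n)\big).
\]
\end{theorem}

Call a solution \emph{degenerate} if there is a matrix $U$ over $\overline A$, with $\det U\neq0$, such that
\[
\delta^{-1}F\big(U(X,Y)^T\big)\in\oQ[X,Y]\qquad\text{and}\qquad (x,y)^T\in U\,\oQ^2 .
\]
Such a solution is the image of a solution of a Thue equation over a number field.

\begin{theorem}\label{T2}
Every non-degenerate solution of \eqref{Thue} satisfies
\begin{equation}\label{sharp}
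s(x),\,s(y)\le n^{O(1)}(2d)^{\exp O(r)}\,h .
\end{equation}
\end{theorem}

Suppose that a degenerate solution exists. Then the equation has infinitely many solutions in $\overline A$, and all cross ratios of distinct zeros of $F$ are algebraic. Moreover, if $D_F\ne0$, then $D_F$ divides $\delta^{2n-2}$ in $\overline A$. If any one of these conclusions fails, \eqref{sharp} holds for all solutions.

\begin{theorem}\label{T3}
There are absolute constants $c,r_0>0$ with the following property. For all $r\ge r_0$, $d\ge2$, $h\ge1$ and $n\ge3$ there are a domain $A$ on $r$ generators and an equation \eqref{Thue}, with \eqref{data}, $D_F\ne0$ and $\delta=1$, which has a non-degenerate solution $(x,1)$ with
\[
s(x)\ge d^{\exp(cr)}\,h .
\]
\end{theorem}

By Theorems \ref{T1} and \ref{T3}, for fixed $n\ge3$, $d\ge2$ and $h$, the iterated logarithm $\log\log$ of the largest size of a solution has exact order $r$.

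One would like to have \eqref{sharp} for degenerate solutions too. We do not prove this. Applied to $XY(X+Y)=\delta$ over $\Z[1/N]$, with $\delta\mid N^2$, it would give $\log c=O(\log^2N)$ for coprime positive integers $a+b=c$ with $N=\operatorname{rad}(abc)$. In the other direction, an inequality of $abc$ type is all that is missing.

\begin{theorem}\label{T4}
Suppose that $C\ge1$ is such that
\begin{equation}\label{abc}
[M:\Q]\,h(w)\le C\Big([M:\Q]+\log|\disc M|+\sum_{\mathfrak p}\log N\mathfrak p\Big)
\end{equation}
for all number fields $M$ of degree at most $n^3d^r$ and all $w\in M\setminus\{0,1\}$, where $\mathfrak p$ runs through the primes at which $w$ or $1-w$ is not a unit. Then every solution of \eqref{Thue} satisfies $s(x),s(y)\le C\,(2d)^{\exp O(r)}(h+\log n)$.
\end{theorem}

A formal proof of the $abc$ inequality in bounded degree, which gives such a $C$, has recently been announced; see the account in \cite[\S1.2]{Ch}. None of our other theorems depends on it.

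\subsection{Hyper- and superelliptic equations}
Now let $F=a_0X^n+\dots+a_n$ have degree $n\ge2$ and discriminant $D_F\ne0$. Let $m\ge2$, with $n\ge3$ if $m=2$, and consider
\begin{equation}\label{super}
F(x)=\delta y^m\qquad\text{in }x,y\in A.
\end{equation}

\begin{theorem}\label{T5}
Every solution of \eqref{super} satisfies $s(x),s(y)\le\exp\big(m^3n^5(2d)^{O(r)}h\big)$. Moreover,
\begin{align}
m&\le\exp\big(n^3(2d)^{O(r)}h\big)&&\text{if $y\in\oQ^*$ is not a root of unity,}\label{ST1}\\
m&\le n\,(2d)^{O(r)}&&\text{if }y\notin\oQ.\label{ST2}
\end{align}
\end{theorem}

The three corresponding bounds in \cite{BEG} contain $(nd)^{\exp O(r)}$. Theorem \ref{T3}, applied to $F(x,1)=y^m$, shows that the size bound must be doubly exponential in $r$. The bound \eqref{ST2} must be exponential in $r$: take $z_i=z^{d^{i-1}}$ with $z$ transcendental, $F=X^2+z_r^d$, $\delta=1$, $x=0$, $y=z$ and $m=d^r$.

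\section{A reduction}\label{S3}

We show that it is enough to represent a solution by a polynomial with rational coefficients. We use Hermann's theorem (see \cite{As}): over any field, if $g_0\in(g_1,\dots,g_l)$, where all $g_i$ are polynomials of degree at most $e$ in $r$ variables, then the multipliers can be taken of degree at most $(2e)^{2^r}$.

\begin{lemma}\label{Lcramer}
Let a system of linear equations in $l$ unknowns have algebraic coefficients of height at most $\eta$, where $\eta\ge1$. If it is solvable, it has a solution over the field of its coefficients whose coordinates have height at most $(2l)^{O(1)}\eta$. If it is homogeneous, its solution space has a basis with this bound. If moreover the coefficients lie in $\Z$, so has the lattice of integral solutions.
\end{lemma}

\begin{proof}
Use Cramer's rule. For the last assertion, recall that a lattice with a maximal independent subset $\mathbf a_1,\dots,\mathbf a_k$ has a basis of the form
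\begin{equation}\label{basis}
\textstyle\sum_{j\le i}\theta_{ij}\mathbf a_j\quad(i=1,\dots,k),\qquad 0\le\theta_{ij}\le1.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{Lsyz}
The syzygies of polynomials of degree at most $e$ in $\Z[X_1,\dots,X_r]$, where $e\ge1$, are generated by those of degree at most $(r+1)(2e)^{2^{r+1}}$.
\end{lemma}

\begin{proof}
For a prime $p$, the ring $R=\Z[T]_{(p)}$ is a discrete valuation ring with infinite residue field, and it is faithfully flat over $\Z_{(p)}$. So it suffices to prove the assertion over each such $R$. Call a matrix \emph{graded} if its $(i,j)$-entry is homogeneous of degree $b_j-b_i'$, for some integers $b_j,b'_i$. After homogenizing, it suffices to prove the following. \emph{The kernel of a graded matrix over $R[X_1,\dots,X_N]$, with at most $k$ rows and entries of degree at most $e$, is generated by vectors of degree at most $N(2ke)^{2^N}$.}

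This is clear for $N=0$. Let $N>0$. We may assume that there are $k\ge1$ rows and that they are independent. Choose a $k\times k$ minor whose content has least valuation, say the one formed by the first $k$ columns. Apply Cramer's rule and divide by this content. The system becomes
\[
\Delta y_i=\sum_{j>k}c_{ij}y_j\qquad(i=1,\dots,k),
\]
where $\Delta$ and the $c_{ij}$ have coefficients in $R$ and degree at most $ke$. The polynomial $\Delta$ is homogeneous and non-zero modulo $p$. So after a linear change of variables over $R$ it is a unit times a polynomial monic in $X_N$.

For each $j>k$ there is a solution with $y_j=\Delta$, $y_i=c_{ij}$ for $i\le k$, and all other entries zero. Modulo these, every solution has $\deg_{X_N}y_j<\deg\Delta$ for $j>k$, and then all its entries have $X_N$-degree less than $ke$. Comparing powers of $X_N$ in the original system, we see that such solutions form the kernel of a graded matrix in $N-1$ variables. It has at most $2k^2e$ rows and entries of degree at most $e$. By induction we obtain the bound $(N-1)(2ke)^{2^N}+ke$.
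\end{proof}

\begin{proposition}\label{Pred}
Let $x\in A$, and suppose that $x=P(z_1,\dots,z_r)$, where $P$ has degree at most $E\ge d$ and rational coefficients of height at most $B$. Then $s(x)\le(2E)^{\exp O(r)}(B+h)$.
\end{proposition}

\begin{proof}
Write $C$ for any quantity of the form $(2E)^{\exp O(r)}$, and put $B':=B+h$. Let $g_1$ be the common denominator of $P$, and put $g_0:=g_1P$. Let $g_2,\dots,g_l$ be a basis as in \eqref{basis} of the additive group generated by $f_1,\dots,f_t$. Then $l\le C$, and the $g_i$ have degree at most $E$ and height at most $CB'$. By the two lemmas, their syzygies have at most $C$ generators $\mathbf c_j=(c_{j0},\dots,c_{jl})$, of degree at most $C$ and height at most $CB'$.

Since $x\in A$, we have $g_0\in(g_1,\dots,g_l)$, so the $c_{j0}$ generate the unit ideal. Hermann's theorem over $\Q$ and Lemma \ref{Lcramer} give $\sum b_jc_{j0}=N$, where $N$ is a positive integer, the $b_j$ are integral polynomials of degree at most $C$, and $\log N,h(b_j)\le CB'$.

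Let $p^e$ divide $N$ exactly. By Hermann's theorem over $\mathbb F_p$, some combination of the $c_{j0}$ with multipliers of degree at most $C$ has the form $1-pw$. Multiply it by $\sum_{i<e}(pw)^i$ and apply the Chinese remainder theorem. This gives polynomials $b_j'$ of degree at most $CB'$, with coefficients in $[0,N)$, such that $\sum b'_jc_{j0}=1-Nw'$ with $w'$ integral. Then $s(w')\le CB'$. The syzygy $\sum(b_j'+w'b_j)\mathbf c_j$ has entries of size at most $CB'$, and it has the form $(1,-\tilde x,\dots)$. Here $\tilde x$ is a representative of $x$.
\end{proof}

\section{Bounding the degree}\label{S4}

Let $V\subset\oQ^r$ be the zero set of $I$, let $q$ be its dimension, and let $D\le d^r$ be its degree. Suppose that $q>0$. The Chow form of the part of $V$ at infinity has degree at most $D$ in each variable. So there are linear forms $T_1,\dots,T_q$ with coefficients in $\{0,\dots,D\}$ which have no common zero on that part. The homogeneous coordinate ring of the closure of $V$ is then finite over $\Q[X_0,T_1,\dots,T_q]$. Put $\tau_i:=T_i(z)$ and $K_0:=\Q(\tau_1,\dots,\tau_q)$. The $\tau_i$ are algebraically independent, and $[K:K_0]\le D$. Each $z_i$ satisfies a monic equation whose $j$-th coefficient lies in $\Q[\tau]$ and has degree at most $j$. Let $\OO\supset\overline A$ be the integral closure of $\Q[\tau]$ in $\overline K$.

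Let $\Bbbk$ be the algebraic closure of $\Q(\tau_2/\tau_1,\dots,\tau_q/\tau_1)$ in $\overline K$. For a finite extension $M$ of $\Bbbk(\tau_1)$, of degree $|M|$, and $w_1,\dots,w_l\in M$, put
\[
H(w_1,\dots,w_l):=-\frac1{|M|}\sum_v\min\big(0,v(w_1),\dots,v(w_l)\big),
\]
where $v$ runs through the normalized valuations of $M/\Bbbk$. This is independent of $M$ and invariant under conjugation over $K_0$. On $\oQ[\tau]$ it is the total degree. We have $H(z_1,\dots,z_r)\le1$, and hence $H(a_0,\dots,a_n,\delta)\le d$. If $q=0$ we put $K_0:=\Q$, $\OO:=\oQ$ and $H:=0$.

\begin{lemma}\label{Ldeg}
(i) If $w\in\OO$ lies in an extension of degree $\nu$ of $K_0$ or of $\oQ(\tau)$, then the coefficients of its characteristic polynomial are polynomials in $\tau$ of degree at most $\nu H(w)$. In particular, $H(w)\ge1/D$ for $w\in A\setminus\oQ$.

(ii) Every $x\in A$ is a polynomial in $z_1,\dots,z_r$ with rational coefficients and of degree at most $(2d+H(x))^{\exp O(r)}$.
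\end{lemma}

\begin{proof}
(i) The height of an elementary symmetric function of the conjugates of $w$ is at most the sum of their heights.

(ii) The extension $K/K_0$ has a basis of monomials $\omega_i$ in $z$ of degree less than $D$. The coordinates $c_i$ of $x$ satisfy $\sum_ic_i\operatorname{Tr}(\omega_i\omega_j)=\operatorname{Tr}(x\omega_j)$. By (i) and Cramer's rule, $x=g_0(z)/g_1(z)$, where $g_0,g_1$ are rational polynomials of degree $O(D^2(D+H(x)))$. Now apply Hermann's theorem over $\Q$ to $g_0\in(g_1,f_1,\dots,f_t)$.
\end{proof}

In the rest of this section we may assume that $q>0$. If $M$ has genus $g$ and ramification indices $e_v$ over $\Bbbk(\tau_1)$, put
\[
\chi(M):=\frac1{|M|}\sum_v(e_v-1)=2+\frac{2g-2}{|M|}.
\]
Suppose that $w\in M$ takes $l$ given values in $\mathbb P^1(\Bbbk)$ only at places of a set $S$. Then the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
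(l-2)H(w)\le\chi(M)+|S|/|M|.
\end{equation}
Let $\alpha_i$ run through the zeros of $F(X,1)$ in the case of \eqref{Thue}, and of $F(X)$ in the case of \eqref{super}. By Gauss's lemma, $\sum_iH(\alpha_i)\le d$.

\begin{lemma}\label{Lchi}
If $M_0$ is generated over $\Bbbk(z_1,\dots,z_r)$ by at most three of the $\alpha_i$, then $\chi(M_0)\le2rD+6Dd$.
\end{lemma}

\begin{proof}
A ramification index in a compositum is the least common multiple of those in the factors. So $\chi(MM')\le\chi(M)+\chi(M')$. For $M=\Bbbk(\tau_1,w)$ with $w\notin\Bbbk$, Riemann's inequality $g\le(|M|-1)(|M|H(w)-1)$ gives $\chi(M)\le2|M|H(w)$. For $w=z_i$ this is at most $2D$. For $w=\alpha_i$ it is at most $2D[K(\alpha_i):K]H(\alpha_i)\le2Dd$.
\end{proof}

\subsection{Thue equations}
Write $F=a\ell_1\cdots\ell_n$, where $a$ is the first non-zero coefficient and each $\ell_i$ is $X-\alpha_iY$ or $Y$. In the latter case put $\alpha_i:=0$. Note that $a\alpha_i\in\OO$. For a solution $x,y$ put $\beta_i:=\ell_i(x,y)$. Number the factors so that $\ell_1,\ell_2,\ell_3$ are distinct, and put $\Delta_1:=\det(\ell_2,\ell_3)$, $\Delta_2:=\det(\ell_3,\ell_1)$, $\Delta_3:=\det(\ell_1,\ell_2)$. Then $\sum\Delta_i\ell_i=0$, so
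\begin{equation}\label{kappa}
\kappa:=-\frac{\Delta_1\beta_1}{\Delta_3\beta_3}\qquad\text{satisfies}\qquad1-\kappa=-\frac{\Delta_2\beta_2}{\Delta_3\beta_3}.
\end{equation}

\begin{proposition}\label{PdegT}
The solutions of \eqref{Thue} satisfy $H(x),H(y)\le(2d)^{O(r)}$.
\end{proposition}

\begin{proof}
In $M_0=\Bbbk(z,\alpha_1,\alpha_2,\alpha_3)$, let $S$ consist of the poles of $\tau_1$ and the zeros of $a,\delta,\Delta_1,\Delta_2,\Delta_3$. Then $|S|/|M_0|=O(d)$. Outside $S$ the $\beta_i$ are integral and their product is a unit, so $\kappa$ and $1-\kappa$ are units. By \eqref{RH}, $H(\kappa)\le(2d)^{O(r)}$. If $y\ne0$, then $H(x/y)\le H(\kappa)+O(d)$, and $y^nF(x/y,1)=\delta$ gives $H(y)\le H(x/y)+d$. If $y=0$, then $a_0x^n=\delta$.
\end{proof}

\subsection{Hyper- and superelliptic equations}

\begin{proposition}\label{PdegS}
The solutions of \eqref{super} satisfy $H(x)\le(2d)^{O(r)}$ and $mH(y)\le n(2d)^{O(r)}$.
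\end{proposition}

\begin{proof}
We may assume that $y\ne0$. Order the $\alpha_i$ by increasing height, and consider only $i\le\min(n,3)$. Then $nH(\alpha_i)\le3d$, so $H(F'(\alpha_i))\le4d$. Form $M_0$ with these roots. Let $S_0$ consist of the poles of $\tau_1$ and the zeros of $a_0$, $\delta$ and the $F'(\alpha_i)$, so that $|S_0|/|M_0|=O(d)$. Outside $S_0$ the differences $\alpha_i-\alpha_j$ are units and $m$ divides $v(x-\alpha_i)$. Adjoin $m$-th roots $\xi_i$ of the $x-\alpha_i$. The resulting field $M$ is unramified over $M_0$ outside $S_0$, so $\chi(M)\le\chi(M_0)+O(d)$. Let $S$ be the set of places above $S_0$. If $\zeta^m=1$ and $i\ne j$, then $\xi_i-\zeta\xi_j$ is a unit outside $S$.

For $m\ge3$, apply \eqref{RH} to $\xi_1/\xi_2$ and the $m$-th roots of unity. This gives
\[
H\big((x-\alpha_1)/(x-\alpha_2)\big)\le3(m-2)H(\xi_1/\xi_2)\le(2d)^{O(r)}.
\]
For $m=2$, apply it to $w_\pm=(\xi_1\pm\xi_2)/(\xi_1+\xi_3)$ and the values $0,1,\infty$. Since $w_+w_-=(\alpha_2-\alpha_1)/(\xi_1+\xi_3)^2$ and $\xi_1^2-\xi_3^2=\alpha_3-\alpha_1$, we get $H(\xi_1\pm\xi_3)\le(2d)^{O(r)}$. In both cases the bound for $H(x)$ follows. Finally, $mH(y)\le nH(x)+d$.
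\end{proof}

Together with Lemma \ref{Ldeg}(i), this proves \eqref{ST2}.

\section{Specializations}\label{S5}

A \emph{specialization at} $\uv\in\Z^q$ is a ring homomorphism $\psi:\OO\to\oQ$ with $\psi(\tau)=\uv$. Since $\OO$ is integral over $\oQ[\tau]$, there is a $\oQ$-linear one at every $\uv$. We write $|\uv|$ for the maximum norm.

\begin{lemma}\label{Lspec}
(i) If $\psi$ is a specialization at $\uv$, then $\psi(z)=(\psi(z_1),\dots,\psi(z_r))$ has degree at most $D$ over $\Q$, and $h(\psi(z))\le(2d)^{O(r)}(h+\log^*|\uv|)$.

(ii) Let $w\in\OO\setminus\{0\}$ have degree at most $\nu$ over $\oQ(\tau)$, and let $G\in\Q[\tau]\setminus\{0\}$. Then there is $\uv$ with $|\uv|\le\deg G+\nu H(w)$ and $G(\uv)\ne0$, such that $\psi(w)\ne0$ for every specialization $\psi$ at $\uv$.
\end{lemma}

\begin{proof}
(i) The point $\psi(z)$ is one of the at most $D$ common zeros of the $f_i$ and the $T_j-u_j$. The arithmetic B\'ezout inequality \cite[Corollary 2.11]{KPS} shows the following. If integral polynomials in $r$ variables, of degree at most $d$ and height at most $h'$, have finitely many common zeros, then these zeros have height at most $(2d)^{O(r)}(h'+1)$.

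(ii) By Lemma \ref{Ldeg}(i), $w$ divides a non-zero polynomial $G'\in\oQ[\tau]$ of degree at most $\nu H(w)$. Choose $\uv$ with $GG'(\uv)\ne0$.
\end{proof}

\begin{proposition}\label{Ptrans}
Let $x\in A$ be a rational polynomial in $z$ of degree at most $E\ge d$. Let $G\in\Q[\tau]\setminus\{0\}$, and put $E':=\deg G+DE$. Suppose that at every $\uv$ with $|\uv|\le E'$ and $G(\uv)\ne0$ there is a specialization $\psi$ with $h(\psi(x))\le B$. Then
\[
s(x)\le(2E)^{\exp O(r)}(B+h+\log E').
\]
\end{proposition}

\begin{proof}
Let the $\omega_j$ form a maximal $\Q$-linearly independent set of monomials in $z$ of degree at most $E$, and write $x=\sum c_j\omega_j$. The $c_j$ solve the system $\sum c_j\psi(\omega_j)=\psi(x)$, where $\psi$ runs through all specializations as in the statement. This set of specializations is stable under $\operatorname{Gal}(\oQ/\Q)$. So the solution space of the homogeneous system is spanned by rational vectors, and by Lemma \ref{Lspec}(ii) it is zero. Hence Lemmas \ref{Lcramer} and \ref{Lspec}(i) give $h(c_j)\le(2E)^{O(r)}(B+h+\log E')$. Now apply Proposition \ref{Pred}.
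\end{proof}

\section{Bounding the height and the exponent $m$}\label{S6}

Let $x,y$ be a solution. By Section \ref{S4}, both are rational polynomials in $z$ of degree at most $E$, where $E=(2d)^{\exp O(r)}$ for \eqref{Thue} and $E=(nd)^{\exp O(r)}$ for \eqref{super}. For \eqref{Thue} put
\[
\gamma:=a\delta\,(a\Delta_1)(a\Delta_2)(a\Delta_3),\qquad K':=K(\alpha_1,\alpha_2,\alpha_3).
\]
For \eqref{super} put $a:=a_0$, $\gamma:=a\delta D_F$ and $K':=K$. The norm $G_0:=N_{K'/K_0}(\gamma)$ is a non-zero polynomial of degree $O(n^3Dd)$.

Call a specialization $\psi$ at $\uv$ \emph{admissible} if $\psi(\gamma)\ne0$ and $|\uv|\le(nd)^{\exp O(r)}$, with a sufficiently large constant. Such a $\psi$ extends to $\OO[\gamma^{-1}]$. It maps our equation to one of the same kind over the field $L:=\Q(\psi(z))$, which has degree at most $D$. By Proposition \ref{Ptrans} with $G=G_0$, it suffices to bound $h(\psi(x))$ and $h(\psi(y))$ for admissible $\psi$. In this section we fix such a $\psi$ and omit it from the notation.

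Let $N$ be the product of $2$ and the odd primes lying below a place of $L$ at which some $z_i$ is not integral or $a\delta$ is not a unit. Let $k$ be the number of its prime factors. Then $\log N\le1+D(h(z)+h(a\delta))$. We use Silverman's inequality \cite[Theorem 2]{Si}: if $L'=L(w)$, for a tuple $w$, has degree $\nu$ over $L$, then
\begin{equation}\label{Silv}
\log|\disc L'|\le\nu\log|\disc L|+[L':\Q]\big(\log\nu+2(\nu-1)h(w)\big).
\end{equation}
By Lemma \ref{Lspec}(i), and by \eqref{Silv} for $L/\Q$, there is a number
\[
\eta=(2d)^{O(r)}(h+\log n)
\]
which exceeds $\log n$, $\log N$, $\log|\disc L|$ and $h(a_0,\dots,a_n,\delta)$. Then $k\log(2k)=O(\eta)$ and $\sum_ih(\alpha_i)=O(\eta)$.

\subsection{Thue equations}
We need two known results. First, let $M$ be a number field of degree $\nu$, and let $v$ be a place of $M$ of norm $Nv$, where $Nv:=2$ if $v$ is infinite. Let $\varepsilon$ lie in the group generated by the roots of unity of $M$ and by $\varepsilon_1,\dots,\varepsilon_l\in M^*$ of infinite order. Let $\lambda\in M^*$ with $\lambda\varepsilon\ne1$. The estimates of Matveev and Yu give
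\begin{equation}\label{LFL}
-\log|1-\lambda\varepsilon|_v\le(2\nu)^{O(l)}\,Nv\,\Big(\prod_ih(\varepsilon_i)\Big)\max(1,h(\lambda))\log^*\big(Nv\,h(\varepsilon)\big);
\end{equation}
see \cite[Theorem 4.2.1]{EG2} or \cite[Proposition 5]{Gy2}. Our absolute values extend the usual ones on $\Q$. Secondly, let $S$ be a set of at least two places of $M$ containing the infinite ones. Then there are fundamental $S$-units with
\begin{equation}\label{units}
\prod_ih(\varepsilon_i)\le|S|^{2|S|}\,|\disc M|^{1/2}(\log^*|\disc M|)^{\nu-1}\prod_{\mathfrak p\in S}\log N\mathfrak p ;
\end{equation}
see \cite[Lemmas 1 and 3]{BG1} and \cite[(6.1)]{BEG}.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $C$ for any quantity of the form $\exp O(nD\eta\log(nD))$. Put $L_i:=L(\alpha_i)$. Since $[L_i:L]h(\alpha_i)=O(\eta)$, inequality \eqref{Silv} gives
\begin{equation}\label{discLi}
\log|\disc L_i|=O([L_i:\Q]\,\eta).
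\end{equation}
Let $S_i$ be the set of places of $L_i$ above $\infty$ and the primes dividing $N$. Then $\beta_i$ is an $S_i$-unit, and $|S_i|\le nD(k+1)$. So for $L_i$ and $S_i$ the right-hand side of \eqref{units} is at most $C$.

Put $B:=h(x,y)$. There is a place $v$ of $L$, infinite or dividing $N$, with
\[
\Lambda:=\log\max(1,|x|_v,|y|_v)\ge B/(k+1).
\]
Embed $\oQ$ in $\overline{L_v}$. By Liouville's inequality, the non-zero numbers $w$ among $a,\delta,\alpha_i,\det(\ell_i,\ell_j)$ satisfy $|\log|w|_v|=O(\eta')$, where $\eta':=n^2D\eta$. We may assume that $\Lambda/\eta'$ exceeds a large constant. Renumber the factors so that $|\beta_1|_v$ is minimal. Then $\log|\beta_1|_v\le O(\eta')$, because $\prod\beta_i=\delta/a$. Solving for $x,y$ shows that $\log|\beta_j|_v\ge\Lambda-O(\eta')$ whenever $\ell_j\ne\ell_1$. In particular, $\ell_1$ is fixed by $\operatorname{Gal}(\overline{L_v}/L_v)$.

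If all factors are defined over $L_v$, choose $\ell_2,\ell_3$ arbitrarily with $\ell_1,\ell_2,\ell_3$ distinct. Otherwise choose $\ell_2,\ell_3$ distinct and conjugate over $L_v$. In the second case suppose that $v$ is finite, and let $L_v(\alpha_2)/L_v$ have ramification index $e$ and residue degree $f$. The fields $L_v(\alpha_2)$ and $L_v(\alpha_3)$ share their unramified subextension of degree $f$. So their compositum has degree at most $e^2f$ and ramification index at least $e$. Its residue degree is therefore at most $ef\le n$. In all cases the place of $M:=L_1L_2L_3$ given by our embedding has norm at most $N^{nD}\le C$.

Form $\kappa$ with these three factors. Then $\log|\kappa|_v\le-\Lambda+O(\eta')$. By \eqref{kappa} we may apply \eqref{LFL} with $\lambda=-\Delta_2/\Delta_3$ and $\varepsilon=\beta_2/\beta_3$, taking the fundamental $S_2$- and $S_3$-units as generators. Here $\nu\le n^3D$, $l\le2nD(k+1)$ and $h(\varepsilon)\le B+O(\eta)$. We obtain $B\le C\log^*B$, and so $B\le C$. Since $(2E)^{\exp O(r)}\le\exp((2d)^{O(r)})$, Proposition \ref{Ptrans} completes the proof.
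\end{proof}

The last step in the proof of Proposition \ref{PdegT} works equally well for Weil heights. It shows that every admissible $\psi$ satisfies
\begin{equation}\label{xfromk}
h(\psi(x)),\,h(\psi(y))=O\big(h(\psi(\kappa))+\eta\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
The root discriminant of $M=L_1L_2L_3$ is at most the product of those of the $L_i$. By \eqref{discLi} it is $\exp O(\eta)$. Both $\kappa$ and $1-\kappa$ are units away from the primes dividing $N$ or one of the $\Delta_i$. So \eqref{abc} gives $h(\kappa)=O(C\eta)$, with $C$ as in the theorem. Now use \eqref{xfromk} and Proposition \ref{Ptrans}.
\end{proof}

\subsection{Hyper- and superelliptic equations}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $S$ be the set of places of $L$ above $\infty$ and the primes dividing $N$. Let $\sigma:=|S|$, let $Q$ be the product of the norms of the primes in $S$, and put $\Delta:=|\disc L|$. The specialized coefficients and $x,y$ are $S$-integers. By \cite[Theorems 2.1--2.3]{BEG2},
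\begin{align*}
h(x),h(y)&\le(6n\sigma)^{14m^3n^3\sigma}\Delta^{2m^2n^2}Q^{3m^2n^2}e^{8m^2n^3D\eta}&&\text{if }m\ge3,\\
h(x),h(y)&\le(4n\sigma)^{212n^4\sigma}\Delta^{8n^3}Q^{20n^3}e^{50n^4D\eta}&&\text{if }m=2,
\end{align*}
and $m\le(10n^2\sigma)^{40n\sigma}\Delta^{6n}Q^{n^2}e^{11nD\eta}$ if $y$ is neither $0$ nor a root of unity. We have $\sigma\le D(k+1)$ and $Q\le N^D$. So $\sigma\log(n\sigma)$, $\log\Delta$ and $\log Q$ are all $O(D\eta\log(nD))$, which is at most $n(2d)^{O(r)}h$. Proposition \ref{Ptrans} now gives the size bound. A specialization maps an algebraic number to one of its conjugates, so \eqref{ST1} follows as well.
\end{proof}

\section{Non-degenerate solutions}\label{S7}

We prove Theorem \ref{T2}. Call a quantity \emph{small} if it is at most $n^{O(1)}(2d)^{\exp O(r)}$. An algebraic number has \emph{small height} if its height is at most a small multiple of $h$. Let $\omega_j$ run through the monomials in $z$ of degree at most $E$. Their number is small.

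If $\psi$ is any specialization at a point with $|\uv|$ small, then it maps $z_i$, $a$, $\delta$ and $a\alpha_i$ to numbers of small height. For $a\alpha_i$ this holds because it satisfies a monic equation with coefficients of the form $a^{j}a_{j'}$, where $j<n$. By \eqref{xfromk} and Proposition \ref{Ptrans}, it suffices to prove the following for one choice of $\ell_1,\ell_2,\ell_3$.

\smallskip
$(*)$ \emph{There is a non-zero multiple $G\in\Q[\tau]$ of $G_0$, of small degree, such that at every $\uv$ with $|\uv|$ small and $G(\uv)\ne0$ some specialization maps $\kappa$ to a number of small height.}
\smallskip

We use Eisenstein's theorem in the following form, which follows from \cite[Theorem 6.3 and Remark 6.2]{BB}. Let a Puiseux series $\sum c_\lambda T^\lambda$ be a zero of a non-zero polynomial $\Phi(T,Z)$ of degree at most $\nu$, whose coefficients are algebraic of height at most $B\ge1$. Then $h(c_\lambda)\le(2\nu)^{O(1)}(|\lambda|+1)B$.

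\subsection{The case that some $\kappa$ is transcendental}
Put $b_i:=a\beta_i$ and $\theta_i:=a\Delta_ib_i$. These lie in $\OO$. The conjugates of $\kappa$ over $K_0$ are the zeros of
\[
N_{K'/K_0}(\theta_3Z+\theta_1)=c_0Z^\nu+\dots+c_\nu,
\]
where the $c_j\in\Q[\tau]$ have small degree. Some $c_j/c_0$ depends on some $\tau_l$. Take
\[
G:=G_0\cdot\big(c_0\,\partial c_j/\partial\tau_l-c_j\,\partial c_0/\partial\tau_l\big),
\]
and let $\uv$ be as in $(*)$. Extend the substitution $\tau_l\mapsto T$, $\tau_i\mapsto u_i$ $(i\ne l)$ to a homomorphism $\varphi:\OO\to\overline{\Q(T)}$. It kills no conjugate of $\gamma$, and $\varphi(c_j)/\varphi(c_0)$ is not constant. After composing $\varphi$ with an automorphism over $K_0$, we may therefore assume that $\varphi(\kappa)$ is not constant. We now omit $\varphi$ from the notation. We work in the function field $M:=\oQ(T,z,\alpha_1,\alpha_2,\alpha_3)$, whose degree over $\oQ(T)$ is small.

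Let $w$ be one of $z_i$, $a$, $a\delta$, $a\alpha_1$, $a\alpha_2$, $a\alpha_3$. Its characteristic polynomial for $K'/K_0$ yields a polynomial $\Phi_w\in\Q[T,Z]$ of small degree, monic in $Z$, with $\Phi_w(T,w)=0$. For an integer $j$ with $|j|$ small, the zeros of $\Phi_w(j,Z)$ are values of $w$ under specializations at a small point, so they have small height. By interpolation, the coefficients of $\Phi_w$ have small height. The characteristic polynomials of the $b_i$ and $\theta_i$ $(i\le3)$ also have small degree. So these functions have a small number of zeros and poles, counted with multiplicity.

Let $S$ be the set of places of $M$ above $T=\infty$ and above the zeros of the non-zero polynomial $\Phi_{a\delta}(T,0)$. Let $v_0$ be a place above $T=u_l$. The finite values of $T$ involved have small height. Apply Eisenstein's theorem at any of these places. It shows that the Puiseux coefficients of small index of each $w$ have small height. By multiplying series, we find the same for the functions $a\omega_j$ and $a\alpha_i\omega_j$, and for their products with $a\Delta_i$.

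Fix $i\le3$, and let $W_i$ be the $\oQ$-span of the $a\omega_j$ and $a\alpha_i\omega_j$. It contains $b_i$, and its elements have no poles outside $S$. Since $b_1\cdots b_n=a^{n-1}\delta$, the function $b_i$ has no zeros outside $S$. Hence
\[
\{b\in W_i:\ v(b)\ge v(b_i)\text{ for all }v\in S\}=\oQ\,b_i .
\]
The conditions on the left are linear equations with coefficients of small height. By Lemma \ref{Lcramer}, $b_i=\lambda_ib_i'$, where $\lambda_i\in\oQ^*$ and $b'_i$ is a combination of the spanning functions with coefficients of small height.

Put $\theta_i':=a\Delta_ib_i'$. Then $\sum\lambda_i\theta'_i=0$. Since $\kappa$ is not constant, this is the only linear relation between the $\theta'_i$, up to a factor. A combination of the $\theta_i'$ has a small number of poles, so it vanishes as soon as a small number of its initial coefficients at $v_0$ do. By Lemma \ref{Lcramer} again, $\lambda_1/\lambda_3$ has small height. Let $\psi$ be $\varphi$ followed by evaluation at an extension of $v_0$. This is a specialization at $\uv$, and
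\[
\psi(\kappa)=-\lambda_1\theta_1'(v_0)/\lambda_3\theta_3'(v_0)
\]
has small height. This proves $(*)$.

\subsection{The case that every $\kappa$ is algebraic}
Fix $\ell_1,\ell_2,\ell_3$. The linear relation between $\ell_1,\ell_i,\ell_3$ now shows that each $\ell_i/\beta_i$ is a $\oQ$-linear combination of $\ell_1/\beta_1$ and $\ell_3/\beta_3$. Define $\mathbf p=\mathbf p(\lambda,\mu)\in\overline K^2$ by $\Delta_1\ell_1(\mathbf p)=\lambda$ and $\Delta_3\ell_3(\mathbf p)=\mu$. Since $F=\delta\prod(\ell_i/\beta_i)$, there is a form $F_0\in\oQ[X,Y]$ with
\[
F(\mathbf p(\lambda,\mu))=\delta(\Delta_3\beta_3)^{-n}F_0(\lambda,\mu),\qquad\text{and}\qquad(x,y)=\Delta_3\beta_3\,\mathbf p(-\kappa,1).
\]
Choose an integer $j\in[0,n]$ with $F_0(j,1)\ne0$, and choose $\vartheta$ with $\vartheta^nF(\mathbf p(j,1))=\delta$. Then $\vartheta\in\oQ^*\Delta_3\beta_3$. The equation defining $\vartheta$ does not involve $x,y$. It shows that $\psi(\vartheta)$ has small height for every admissible $\psi$.

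Let $W$ be the space of $(\lambda,\mu)\in\oQ^2$ for which both coordinates of $\vartheta\,\mathbf p(\lambda,\mu)$ lie in the $\oQ$-span of the $\omega_j$. It contains $(-\kappa,1)$. If $W=\oQ^2$, then the matrix $U$ of $\vartheta\,\mathbf p$ shows that the solution is degenerate. So $W$ is the line through $(-\kappa,1)$.

Now $W$ is the projection of the solution space of
\[
a^2\Delta_1\ell_1(x',y')-\lambda a^2\vartheta=0,\qquad a^2\Delta_3\ell_3(x',y')-\mu a^2\vartheta=0 .
\]
Here the unknowns are $\lambda,\mu$ and the coefficients of $x',y'$ as $\oQ$-combinations of the $\omega_j$. For all values of the unknowns, the left-hand sides lie in $\OO\cap K'\oQ$, and their heights $H$ are small. By Lemma \ref{Lspec}(ii) they vanish if and only if their images under all $\oQ$-linear admissible specializations do. This is a linear system with coefficients of small height. By Lemma \ref{Lcramer}, $\kappa$ has small height, and so have its conjugates. Thus $(*)$ holds with $G=G_0$, and Theorem \ref{T2} is proved.\qed

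\section{Large solutions}\label{S8}

We prove Theorem \ref{T3}. The auxiliary notation of Sections \ref{S3}--\ref{S7} is no longer in force. The main task is to construct a module with small relations and small syzygies, in which a small element has very large additive order. Below, $R$ always denotes a polynomial ring over $\Z$.

\subsection{Repeated squaring}
A \emph{word} is a finite sequence of letters $\we,\wv$, and $\varnothing$ is the empty word. A \emph{basic morphism} $w\to w'$ is a way of obtaining $w'$ from $w$ by changing some letters $\we$ into $\wv$ and inserting new letters $\wv$. Each change is labelled $\ws$ or $\wt$, and each insertion is labelled $\wa$ or $\wb$. Let $\mathcal P_R$ be the category of finite direct sums of words, whose morphisms are matrices of $R$-linear combinations of basic morphisms. Concatenation makes it the free $R$-linear additive monoidal category on
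\[
\ws,\wt:\we\to\wv,\qquad\wa,\wb:\varnothing\to\wv .
\]
So we may substitute any two complexes and four chain maps for these, with the unit object in place of $\varnothing$. When substituting into a complex, we pass to the total complex.

For $\rho\ge2$, the \emph{realization at $\rho$} substitutes the edges and vertices of a path of length $\rho$. That is, $\we$ and $\wv$ become the free $R$-modules on $e_0,\dots,e_{\rho-1}$ and on $v_0,\dots,v_\rho$, with
\[
\ws e_i=v_i,\qquad\wt e_i=v_{i+1},\qquad\wa(1)=v_0,\qquad\wb(1)=v_\rho .
\]

A \emph{system} is a complex $C_2\xrightarrow{\partial_2}C_1\xrightarrow{\partial_1}C_0$ in $\mathcal P_R$, all of whose words have length at most $8$, together with a morphism $g:\varnothing\to C_0$. Its \emph{rank} is its total number of summands. It has \emph{type} $(\rho,\Omega)$ if its realization at $\rho$ is exact at $C_1$ and the class of $g$ in the cokernel of $\partial_1$ has additive order $\Omega$. A construction of systems is \emph{uniform} if the new words depend only on the old words, and the new coefficients are integral polynomials in the old coefficients and the new variables, these polynomials again depending only on the old words.

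\begin{lemma}\label{Lsq}
There is a uniform construction which turns a system over $R$ of rank $\mu$ and type $(\rho^2,\Omega)$ into a system over $R[u_0,\dots,u_{22}]$ of rank $O(\mu)$ and type $(\rho,\Omega)$.
\end{lemma}

\begin{proof}
Subdividing a path replaces $\rho^2$ by $\rho$, but it doubles the length of the words. We shorten them again by writing their realizations as the parts of weight $\rho$ of fixed graded modules. The parts of all other weights are moved into homological degrees where they do no harm.

\emph{Step 1.} Consider the complex $C_2\to C_1\oplus\varnothing\xrightarrow{(\partial_1,g)}C_0$ in degrees $1,0,-1$, with its projection to $\varnothing$. At $\rho^2$, the projection maps $H_0$ isomorphically onto the annihilator $\fa$ of the class of $g$, and $\fa\cap\Z=\Omega\Z$. Substitute
\[
\we\mapsto\we\we,\qquad\wv\mapsto[\,\we\oplus\we\to\we\wv\oplus\wv\,]\quad\text{in degrees }1,0,
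\]
where the two copies of $\we$ are mapped by $(1\otimes\wa,-\ws)$ and $(1\otimes\wb,-\wt)$. Send $\ws,\wt$ to $1\otimes\ws,1\otimes\wt$, and send $\wa,\wb$ to the same morphisms into the summand $\wv$. At $\rho$ these complexes resolve the realizations of $\we,\wv$ at $\rho^2$, compatibly with the four morphisms, by
\[
e_i\otimes e_j\mapsto e_{i\rho+j},\qquad e_i\otimes v_j\mapsto v_{i\rho+j},\qquad v_i\mapsto v_{i\rho}.
\]
Discard the terms of degree above $1$. We obtain a complex $E$ in degrees $1,0,-1$, with words of length at most $16$, and a chain map $E\to\varnothing$. At $\rho$ it maps $H_0(E)$ isomorphically onto $\fa$. From now on all homology is taken at $\rho$.

\emph{Step 2.} We use non-negatively graded modules over $\Z[u_0,u_1,\dots]$, where each $u_i$ has degree $1$, and we call this grading the \emph{weight}. Let $P:=\Z[X,Y]$, with $u_0,u_1$ acting as $X,Y$ and the other $u_i$ as $0$. Let $P(-1)$ be its shift with generator in weight $1$, and put $\one:=P/(Y)$. On the Segre product $M\#M':=\bigoplus_jM_j\otimes M_j'$, let the formal sum $\sum u_i\lambda^i$ act as the tensor product of its actions on $M$ and $M'$. This is a monoidal structure with unit $\one$. Consider a product of $l$ factors from $P,P(-1),\one$. It is killed by $u_i$ for $i>l$. It is finitely generated, because $u_0,\dots,u_l$ are sections of $\OO(1,\dots,1)$ on $(\mathbb P^1_\Z)^l$ without common zero.

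For the moment we allow formal summands $w\otimes M$, where $w$ is a word and $M$ is such a product. Morphisms are sums of tensor products of morphisms in $\mathcal P_R$ with weight-preserving module maps. Define
\begin{align*}
T^-&:=\big[\,\we\otimes P(-1)\oplus P\oplus P\xrightarrow{(\ws X-\wt Y,\ \wa,\ -\wb)}\wv\otimes P\,\big]&&\text{in degrees }0,-1,\\
T^+&:=\big[\,\we\otimes P(-1)\oplus P(-1)\oplus P(-1)\xrightarrow{(\ws X-\wt Y,\ \wa Y,\ \wb X)}\wv\otimes P\,\big]&&\text{in degrees }1,0.
\end{align*}
In weight $j$, the elements $v_iX^kY^{j-k}$ with $i+k=c$ are the vertices of a path, for each $c$ with $0\le c\le j+\rho$. The summand $\we\otimes P(-1)$ supplies the edges of these paths. The other two summands hit end vertices. In $T^-$ they do so when $c\le j$ and when $c\ge\rho$, respectively. In $T^+$ they do so when $c<j$ and when $c>\rho$. A path which is hit twice contributes $R$ to the kernel, one which is not hit contributes $R$ to the cokernel, and the others contribute nothing. So the homology is free, and it can be non-zero only in the following degree:
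\begin{equation}\label{table}
\begin{array}{c|ccc}
&j<\rho&j=\rho&j>\rho\\\hline
T^-&-1&0&0\\
T^+&0&0&1
\end{array}
\end{equation}
In weight $\rho$ both homology modules have rank one. That of $T^+$ is generated by $v_0X^\rho$. That of $T^-$ has a generator which the two projections $\pi_1,\pi_2:T^-\to P$ send to $X^\rho$ and $Y^\rho$. Let $\pi:T^-\to\one$ be $\pi_1$ modulo $Y$. It is a quasi-isomorphism in weight $\rho$.

\emph{Step 3.} Let $\Psi$ be the substitution
\[
\we\mapsto P(-1),\qquad\wv\mapsto\operatorname{cone}\big(T^-\oplus T^-\to P\oplus\one\oplus\one\big),
\]
where the two copies of $T^-$ are mapped by $(\pi_1,-\pi,0)$ and $(\pi_2,0,-\pi)$. It sends $\ws,\wt$ to the maps $X,Y:P(-1)\to P$, and $\wa,\wb$ to the inclusions of the two copies of $\one$. Identify $e_i$ with $X^{\rho-1-i}Y^i$ and $v_i$ with $X^{\rho-i}Y^i$. Then in weight $\rho$ the complex $\Psi(w)$ resolves the realization of $w$, naturally in $w$.

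Let $\Psi'(w)\subset\Psi(w)$ consist of the summands in which at most two factors come from a copy of $T^-$. This is a subcomplex, natural in $w$. It lies in degrees $0,1,2$, and its words have length at most $2$. Filter the quotient by the number $l\ge3$ of factors from $T^-$. In weight $\rho$, the $l$-th graded piece has homology only in degree $l$. So in weight $\rho$ the complex $\Psi(E)/\Psi'(E)$ has homology only in degrees at least $2$. Therefore $E':=\Psi'(E)$ lies in degrees $-1,\dots,3$, and the induced map $E'\to\one$ sends the weight $\rho$ part of $H_0(E')$ isomorphically onto $\fa X^\rho$.

\emph{Step 4.} Put $Z:=T^+\#T^+$, and let $g':=v_0\otimes v_0$, an element of degree $0$ and weight $0$. By \eqref{table} and the K\"unneth formula, $H_1(Z)=0$, and the weight $\rho$ part of $H_0(Z)$ is free on $u_0^\rho g'$. The maps $E'\to\one$ and $\pi$ give a chain map
\[
E'\#(T^-)^{\#4}\#Z\longrightarrow Z .
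\]
In weights below $\rho$, the source has homology only in degrees at most $3-4=-1$. In weights above $\rho$, it has homology only in degrees at least $-1+2=1$. So its $H_0$ lies in weight $\rho$, and it maps isomorphically onto $\fa\,u_0^\rho g'$. Hence the cone has $H_1=0$, and the class of $u_0^\rho g'$ in its $H_0$ has order $\Omega$. The words of the cone have length at most $2+4+2=8$. Its modules are products of at most $16+6=22$ factors.

\emph{Step 5.} Let $M$ be the direct sum of all products of at most $22$ factors, and let $\Gamma$ be its ring of weight-preserving endomorphisms. This ring is free of finite rank over $\Z$. Fix, once and for all, a resolution of $M$ by finitely generated free $\Gamma[u_0,\dots,u_{22}]$-modules. The idempotents of $\Gamma$ cut out resolutions of the summands of $M$ by finitely generated free $\Z[u_0,\dots,u_{22}]$-modules. Weight-preserving maps act on these additively and functorially. Insert these resolutions into the cone and keep the terms of degree $2,1,0$. The result is a complex in $\mathcal P_{R[u]}$ of rank $O(\mu)$, and its realization is exact in the middle. The cycle $g'$ lifts to a morphism from $\varnothing$ which does not depend on $\rho$, and $u_0^\rho g'$ has order $\Omega$ in the cokernel.

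Finally, add $\wv$ in degree $0$ and $\we\oplus\varnothing$ in degree $1$, mapped by $\wt-u_0\ws$ and $\wa-g'$. This changes neither the middle homology nor the cokernel, in which now $v_\rho=u_0^\rho g'$. Take $\wb$ as the distinguished morphism. Every step is uniform.
\end{proof}

\subsection{Encoding a matrix by one polynomial}
Let $\mathcal Y$ be the set of monomials in $y_1,\dots,y_p$ with all exponents less than $e$. For $m\in\mathcal Y$ put $m^*:=(y_1\cdots y_p)^{e-1}/m$. Let $\fn'$ be a monomial ideal in further variables $x_i$ which contains a power of each. A \emph{corner} of $\fn'$ is a monomial $\xi\notin\fn'$ in the $x_i$ with $x_i\xi\in\fn'$ for all $i$. Put
\[
\fn:=\fn'+(y_1^e,\dots,y_p^e),\qquad W:=\Z[x,y]/\fn .
\]
Let $\partial=(\partial_{ij})$ be a matrix of endomorphisms of an $R$-module $N$, with at most $\mu\ge2$ rows and columns. Choose distinct monomials $m_j\in\mathcal Y$ of a common degree $\sigma$, one for each column. Choose distinct corners $\xi_i$ and $\xi_m$, one for each row and one for each $m\in\mathcal Y$ of degree less than $\sigma$. This is possible with either of the following choices:
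\begin{itemize}
\item[(I)] $e=2$, $\sigma=\lceil\log_2\mu\rceil$, $p=2\sigma$, and $\fn'=\sum_{i=1}^{3\sigma}(x_{2i-1},x_{2i})^2$;
\item[(II)] $e=\mu$, $\sigma=\mu-1$, $p=2$, and $\fn'=(x_1,x_2)^{\mu^2}$.
\end{itemize}
Put
\[
f_\partial:=\sum_{i,j}\partial_{ij}\,\xi_im_j^*+\sum_{\deg m<\sigma}\xi_mm^* .
\]
We write an element of $N\otimes W$ as a triple, listing its coefficients at the $\xi_i1^*$, at the $\xi_m1^*$, and at the remaining monomials. For $c\in N\otimes W$, let $c'$ and $c''$ be its vectors of coefficients at the $m_j$ and at the $m\in\mathcal Y$ of degree less than $\sigma$. For $m,m'\in\mathcal Y$, the product $m'm^*$ in $W$ is $(m/m')^*$ if $m'$ divides $m$, and it is $0$ otherwise. Hence
\begin{equation}\label{enc}
f_\partial\,c=(\partial c',\ c'',\ Lc''),
\end{equation}
where each entry of the matrix $L$ is $0$, $1$ or one of the $\partial_{ij}$.

\begin{lemma}\label{Lcomp}
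There is a uniform construction which turns a system of rank at most $\mu\ge2$ into one of the same type and of rank $O(\log^2\mu)$, using $O(\log\mu)$ new variables.
\end{lemma}

\begin{proof}
Let $G$ be the sum of all words of length at most $8$, and let $N$ be its realization. Add summands to $C_1$, with copies in $C_2$ mapping identically to them. Then add summands with zero maps to $C_2$ and $C_0$. In this way we may assume that each $C_i$ is a sum of $O(\mu)$ copies of $G$. Apply (I) to $\partial_2$, and define on $N\otimes W$
\[
\iota(c_1,c_2,c_3):=(\partial_1c_1,\ c_3-Lc_2).
\]
By \eqref{enc}, the identity $\iota f_{\partial_2}=0$ holds already in $\mathcal P_R$. By exactness, $\ker\iota$ is the image of $f_{\partial_2}$. In particular it is a $W$-submodule.

The map $\iota$ has $\mu^{O(1)}$ components $\iota_i$, which we regard as maps $N[x,y]\to N$. Take $O(\log\mu)$ new variables $z_l$, and an ideal $\fn''$ in them of the shape used in (I), with distinct corners $\zeta_i$. Let $\hat\fn$ be generated by $\fn''$ and the squares of all $x_i,y_i$. For a squarefree monomial $m$ in $x,y$, let $m^\dagger$ be the complementary one, and let $\iota_{i,m}$ be the restriction of $\iota_i$ to $Nm$. Put $f:=\sum_{i,m}\iota_{i,m}\zeta_im^\dagger$. Modulo $\hat\fn$ we have
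\[
fz_l\equiv0,\qquad fc\equiv\sum_{i,m}\iota_i(mc)\,\zeta_im^\dagger\quad\text{for }c\in N[x,y].
\]
So the $c\in N[x,y,z]$ with $fc\equiv0$ form the sum of the images of $f_{\partial_2}$, of the $z_l$, and of the generators of $\fn$. These are $O(\log\mu)$ endomorphisms $\varphi$ of $G$.

The new system has $C_0=G$. Its map $\partial_1$ is the row consisting of $f$ and the $O(\log\mu)$ monomial generators of $\hat\fn$. The columns of its map $\partial_2$ are the pairwise relations between these monomials, together with one relation for each $\varphi$, expressing $f\varphi$ through the monomials. This system is exact in the middle and has rank $O(\log^2\mu)$.

Put $g':=\sum_ig_i\zeta_i1^\dagger$, where $i$ runs through the components of $\iota$ that belong to the old $\partial_1$. Let $\lambda\in\Z$. If $\lambda g'\equiv fc$, then $\lambda g=\partial_1c_1$. Conversely, let $\lambda g=\partial_1c_1$. The element $c=(c_1,0,0)$ of $N\otimes W$ is killed by all $x_i,y_i$, so $fc\equiv\lambda g'$. Thus $g'$ has the same order as $g$.
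\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Put $h':=\lfloor h\rfloor$. Start with the system over $\Z$ given by
\[
0\to\we\oplus\varnothing\xrightarrow{(\wt-2^{h'}\ws,\ \wb)}\wv,\qquad g=\wa .
\]
It has type $(\rho',2^{h'\rho'})$ for every $\rho'$. If $\mu_0$ is a large absolute constant, then Lemma \ref{Lsq} followed by Lemma \ref{Lcomp} keeps the rank at most $\mu_0$. Do this $k\ge1$ times. We obtain a system over a ring $R$ with $O(k)$ variables, which for every $\rho\ge2$ has type $(\rho,\Omega)$, where
\[
\log_2\Omega=h'\rho^{2^k}.
\]
Only finitely many lists of words occur. So by uniformity, the $O(1)$ coefficients of the final system are obtained from $1$, $2^{h'}$ and the variables by $O(k)$ ring operations. The realizations $\partial_1,\partial_2,g$ at $\rho$ have at most $\mu:=\mu_0(\rho+1)^8$ rows and columns. Each of their entries is a sum of some of the $O(1)$ coefficients. Introduce a generator for each intermediate result and each such sum. This presents $R$ by $O(k)$ generators, which include all the entries, and by relations of degree at most $2$ and height at most $h$.

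Apply (II) to $\partial_1$, with $N=R$. Put $f:=f_{\partial_1}$ and $\gamma:=\sum_ig_i\xi_i1^*$. By \eqref{enc}, the class of $\gamma$ in $R[x,y]/(\fn,f)$ has order $\Omega$. By \eqref{enc} and exactness, the ideal $(\fn:f)$ is generated by $x_1,x_2$, by the monomials in $y$ of degree $\mu-1$ or $\mu$ other than the $m_j$, and by the sums $\sum_j(\partial_2)_{jl}\,m_j$.

Next we pass to a domain. With $\nu:=\mu^2$ and new variables $w_1,w_2,\theta$, put $x_i:=w_i\theta$ and $w_0:=\theta^\nu$, and let
\[
B:=R[x_1,x_2,y_1,y_2,w_0,w_1,w_2]\subset R[y_1,y_2,w_1,w_2,\theta].
\]
Its defining relations over $R$ are
\begin{equation}\label{toric}
x_1w_2-x_2w_1,\qquad x_1^ix_2^{\nu-i}-w_0w_1^iw_2^{\nu-i}\quad(0\le i\le\nu).
\end{equation}
Indeed, the relations of the second kind reduce every monomial to one of $x$-degree less than $\nu$, and the first relation connects any two of these that have the same image. Let $J\subset B$ be the ideal generated by
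\[
(q_1,\dots,q_6):=(w_0,w_1,w_2,y_1^\mu,y_2^\mu,f).
\]
Then $B/J=R[x,y]/(\fn,f)$, so $\gamma$ has order $\Omega$ modulo $J$.

The syzygies of the $q_i$ over $B$ are obtained from the syzygies, over the polynomial ring $R[x,y,w]$, of the list formed by the $q_i$ and \eqref{toric}. Subtracting multiples of $w_0,w_1,w_2$ turns this list into one consisting of $0$, the monomial generators of $(w_0,w_1,w_2)+\fn$, and $f$. Its syzygies are generated by the trivial one for $0$, by the pairwise relations between the monomials, and by the relations expressing $cf$ through the monomials. Here $c$ runs through the $w_i$ and the above generators of $(\fn:f)$. So the syzygies of the $q_i$ have $\mu^{O(1)}$ generators, whose entries are polynomials of degree $O(\mu^2)$ in our generators, with integer coefficients bounded by $\mu^{O(1)}$.

Now let $Z$ be a further variable, and form the Rees-like algebra
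\[
A_0:=B[q_1Z,\dots,q_6Z,Z^2]=B[Z^2]\oplus Z\,J[Z^2],\qquad A:=A_0[\tfrac12].
\]
Write $Y_i:=q_iZ$ and $Y_0:=Z^2$. The direct sum shows that $A_0$ is defined over $B$ by the relations $Y_iY_j=q_iq_jY_0$, and $\sum c_iY_i=0$ for the generating syzygies $(c_i)$. Since $\Omega$ is a power of $2$, the element $x_0:=\gamma Z$ lies in $A$. All generators other than $\frac12$ lie in $A_0$. So if $x_0$ has a representative of degree $\Delta$, then $2^\Delta x_0\in A_0$, that is, $2^\Delta\gamma\in J$. Hence
\begin{equation}\label{low}
s(x_0)\ge h'\rho^{2^k}.
\end{equation}
This remains true if further elements of $A_0$ are added to the generators.

Put $a:=q_1$ and $b:=\gamma Y_1$, so that $ax_0=b$. Then $(x_0,1)$ solves
\[
F(X,Y):=aX^n-bX^{n-1}Y+Y^n=1 .
\]
The discriminant $D_F=\pm(n^na^{n-1}-(n-1)^{n-1}b^n)$ has degree $n$ in $Z$. So it is non-zero, and it is not a unit of $\overline A$, which lies in a polynomial ring over $\oQ$. Therefore the solution is non-degenerate.

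It remains to choose the parameters. Add a generator equal to $2$, and use it to write the integer coefficients in the syzygies in binary. Then all relations, and the representatives of $a$ and $b$, have height at most $h$ and degree at most $c_1\rho^{16}$, where $c_1$ is absolute. If $d\ge2^{16}c_1$, take $\rho:=\lfloor(d/c_1)^{1/16}\rfloor$. Otherwise take $\rho:=2$. In that case there are only $O(1)$ relations besides those of $R$, and they and $a,b$ are computed by $O(1)$ ring operations. So $O(1)$ further generators reduce all degrees to at most $2$. In both cases $\rho\ge d^{c_2}$ and there are at most $c_3k$ generators, where $c_2,c_3>0$ are absolute. Take $k:=\lfloor r/c_3\rfloor$, and add generators equal to $0$ until there are exactly $r$. Since $h'\ge h/2$, inequality \eqref{low} gives $s(x_0)\ge d^{\exp(cr)}h$ for $r\ge r_0$.\qed

\begin{thebibliography}{99}

\bibitem{As} M. Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. \textbf{17} (2004), 407--441.

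\bibitem{Ba} A. Baker, \emph{Contributions to the theory of Diophantine equations}, Philos. Trans. Roy. Soc. London Ser. A \textbf{263} (1968), 173--208.

\bibitem{BEG2} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective results for hyper- and superelliptic equations over number fields}, Publ. Math. Debrecen \textbf{82} (2013), 727--756.

\bibitem{BEG} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective results for Diophantine equations over finitely generated domains}, Acta Arith. \textbf{163} (2014), 71--100; arXiv:1301.7175.

\bibitem{BB} Yu. Bilu and A. Borichev, \emph{Remarks on Eisenstein's theorem}, arXiv:1112.2290.

\bibitem{BG1} Y. Bugeaud and K. Gy\H{o}ry, \emph{Bounds for the solutions of unit equations}, Acta Arith. \textbf{74} (1996), 67--80.

\bibitem{BG2} Y. Bugeaud and K. Gy\H{o}ry, \emph{Bounds for the solutions of Thue--Mahler equations and norm form equations}, Acta Arith. \textbf{74} (1996), 273--292.

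\bibitem{Ch} G. V. Chudnovsky, \emph{The number of solutions of Thue equations of large discriminant}, arXiv:2612.21151.

\bibitem{Co} J. Coates, \emph{Construction of rational functions on a curve}, Proc. Cambridge Philos. Soc. \textbf{68} (1970), 105--123.

\bibitem{EG1} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective results for unit equations over finitely generated integral domains}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 351--380.

\bibitem{EG2} J.-H. Evertse and K. Gy\H{o}ry, \emph{Unit Equations in Diophantine Number Theory}, Cambridge Univ. Press, 2015.

\bibitem{EG3} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective Results and Methods for Diophantine Equations over Finitely Generated Domains}, London Math. Soc. Lecture Note Ser. 475, Cambridge Univ. Press, 2022.

\bibitem{Gy1} K. Gy\H{o}ry, \emph{Bounds for the solutions of norm form, discriminant form and index form equations in finitely generated integral domains}, Acta Math. Hungar. \textbf{42} (1983), 45--80.

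\bibitem{Gy2} K. Gy\H{o}ry, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations II}, arXiv:1901.11289.

\bibitem{He} G. Hermann, \emph{Die Frage der endlich vielen Schritte in der Theorie der Polynomideale}, Math. Ann. \textbf{95} (1926), 736--788.

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

\bibitem{La} S. Lang, \emph{Integral points on curves}, Publ. Math. IH\'ES \textbf{6} (1960), 27--43.

\bibitem{Ma} R. C. Mason, \emph{Diophantine Equations over Function Fields}, Cambridge Univ. Press, 1984.

\bibitem{MM} E. Mayr and A. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{Mc} J. McCullough, \emph{Prime ideals and three-generated ideals with large regularity}, arXiv:2305.06532.

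\bibitem{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem{Sc} W. M. Schmidt, \emph{Construction and estimation of bases in function fields}, J. Number Theory \textbf{39} (1991), 181--224.

\bibitem{Si} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{Ul} B. Ullery, \emph{Designer ideals with high Castelnuovo--Mumford regularity}, arXiv:1305.5966.

\end{thebibliography}
\end{document}
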